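\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{C\hspace*{-3pt}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharp rates of uniform convergence for the empirical distribution under informative selection from a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sample drawn from a population of $N$ independent and identically distributed responses, by a mechanism that may depend on all of them. Bonn\'ery, Breidt and Coquet obtained a Glivenko--Cantelli theorem for such samples from conditions on first and second-order inclusion probabilities. We find the optimal rates under second-order conditions. If the effective sample size is $\nu$, the uniform error of the empirical cumulative distribution function has $L_2$ norm at most $\{(2\pi)^{-1}\ln\nu+4\}/\sqrt{\nu}$. No density, exchangeability or positive limiting sampling fraction is required. Among designs with the same first and second-order inclusion probabilities as Bernoulli sampling of expected size $n$, the largest error is $(2\pi)^{-1}\sqrt{1-n/N}\,(\ln n)/\sqrt n+O(n^{-1/2})$. For classes of sets of Vapnik--Chervonenkis dimension $d\ge2$ and sampling without replacement with $\nu$ of order $n$, the optimal rate is $\min\{1,(N^{d-1}/n^d)^{1/(d+1)}\}$. Consistency is then guaranteed exactly when $n/N^{1-1/d}\to\infty$. We also give a sharp condition for almost sure convergence, and compute $\nu$ for several informative designs.
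\end{abstract}

\section{Introduction}

Consider a finite population whose responses are independent and identically distributed (i.i.d.), and a sample selected by a mechanism that is allowed to look at those responses. The selected values are in general dependent, and their natural reference law is the sample distribution (Pfeffermann \textit{et al.}~\cite{PKR}), a weighted form of the superpopulation law. Often, only the first and second-order inclusion probabilities of the mechanism can be computed. We ask how accurately the empirical distribution must then approximate the sample distribution.

Bonn\'ery \textit{et al.}~\cite{BBC}, Theorem~1, obtain uniform $L_2$ convergence of the empirical cumulative distribution function (c.d.f.) from second-order conditions. They assume a real response with a density, an exchangeable design and a sampling fraction with a positive limit, and they give no rate. Their Theorem~2 gives almost sure convergence once the samples have been reconstructed on a larger probability space.

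Later work has obtained the root-$n$ rate, mostly for Horvitz--Thompson estimators, by assuming more about the design. Boistard \textit{et al.}~\cite{BLR} bound correlations up to order four, and Bertail \textit{et al.}~\cite{BCC} treat Poisson sampling and designs close to rejective sampling. Han and Wellner~\cite{HW} state Glivenko--Cantelli and Donsker theorems for general classes when the inclusion probabilities are bounded below. Popov~\cite{Popov} has recently given counterexamples to those statements, and restores them for conditionally sub-Gaussian selection. Chen~\cite{Chen} uses finite projective planes to show that first and second-order inclusion probabilities do not determine asymptotic normality.

The closest quantitative results concern partial sums. The Rademacher--Menshov inequality bounds the maximum of orthogonal sums with a logarithmic loss (see Chobanyan \textit{et al.}~\cite{CLS}). Narayanan~\cite{Nar} proves that the largest expected maximum of a walk with $N$ pairwise independent fair steps has order $\sqrt N\ln N$. This already implies that the worst error of the c.d.f.\ has order $(\ln n)/\sqrt n$ under pairwise independent selection with sampling fraction one half. It does not determine the constant.

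In this paper, we strengthen Theorem~1 of~\cite{BBC} to a finite-sample bound under a single variance condition, and we prove that its leading constant $1/(2\pi)$ is optimal. For pairwise independent selection, we find the worst error up to $O(n^{-1/2})$ at every sampling fraction. We then turn to Vapnik--Chervonenkis (VC) classes, where the loss is a power of $n$. In dimension $d\ge2$, the optimal rate at a fixed sampling fraction is $n^{-1/(d+1)}$. For smaller fractions the rate depends on the population size, and consistency is lost at $n\asymp N^{1-1/d}$. To our knowledge, the constant, this rate and this threshold are new. The upper bounds use classical tools, credited where they appear, and the lower bounds come from explicit designs. We also show that the Glivenko--Cantelli theorem in~\cite{Popov} holds under a variance condition in place of sub-Gaussianity.

\section{Results}

\subsection{Asymptotic framework and assumptions}

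Let $Y_1,Y_2,\ldots$ be i.i.d.\ with law $P$ on a measurable space $\X$. As in~\cite{BBC}, the $\gamma$th population is $U_\gamma=\{1,\ldots,N_\gamma\}$, where $N_\gamma\to\infty$, and $\Y_\gamma=(Y_k)_{k\in U_\gamma}$. The sample is described by non-negative, square-integrable random variables $I_{\gamma k}$, $k\in U_\gamma$, which may depend on each other and on $\Y_\gamma$ in any way. Usually $I_{\gamma k}$ counts the selections of unit $k$, but it may also include a weight. The \emph{expected} sample size and the sampling fraction are
\[
n_\gamma=\sum_{k\in U_\gamma}\E[I_{\gamma k}]>0,\qquad p_\gamma=n_\gamma/N_\gamma .
\]
We often drop $\gamma$ when it is fixed. We write $\mu b=\int b\dd\mu$, $\|Z\|_2=(\E Z^2)^{1/2}$ and $P_N=N^{-1}\sum_{k\le N}\delta_{Y_k}$.

\begin{definition}
Let
\[
G_\gamma=\frac1{n_\gamma}\sum_{k\in U_\gamma}I_{\gamma k}\delta_{Y_k}.
\]
The sample distribution is the probability measure $Q_\gamma=\E[G_\gamma]$. The empirical distribution is $\widehat Q_\gamma=G_\gamma/G_\gamma(\X)$, with $\widehat Q_\gamma=0$ for an empty sample. When $\X=\R^d$, the distribution functions of $\widehat Q_\gamma$, $Q_\gamma$ and $P$ are denoted by $F_\gamma$, $F_{s\gamma}$ and $F$.
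\end{definition}

Our upper bounds use the following condition.

\begin{condition}[Effective sample size $\nu_\gamma>0$]
There is a probability measure $\mu_\gamma$ on $\X$ such that, for all bounded measurable $b$,
\[
\Var(G_\gamma b)\le\nu_\gamma^{-1}\,\mu_\gamma b^2 .
\]
\end{condition}

The measure $\mu_\gamma$ is arbitrary and does not appear in the conclusions. In particular, two bounds of this form can be added: the reciprocals $\nu^{-1}$ add, and the measures are mixed. Most of our lower bounds hold under a much stronger condition.

\begin{condition}[Pairwise independent selection]
Given $\Y_\gamma$, the $I_{\gamma k}$ are pairwise independent Bernoulli$(p_\gamma)$ variables.
\end{condition}

A design satisfying C2 has the first and second-order inclusion probabilities of non-informative Bernoulli sampling, even given all the responses. The variables $I_kb(Y_k)$ are then uncorrelated, with mean $pPb$ and second moment $pPb^2$. Hence $Q=P$, and C1 holds with $\nu=n$ and $\mu=P$.

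\subsubsection*{Properties of the effective sample size}

\begin{property}\label{P1}
Suppose that the pairs $(I_k,Y_k)$ are exchangeable. Let $m_\gamma(y)=\E[I_1\mid Y_1=y]$ and
\[
\Gamma_\gamma(y_1,y_2)=\E[I_1I_2\mid Y_1=y_1,Y_2=y_2]-m_\gamma(y_1)m_\gamma(y_2).
\]
Then \textup{C1} holds with
\begin{equation}\label{eq:nu}
\frac1{\nu_\gamma}=\frac1{p_\gamma^2}\Bigl(\frac{\E[I_{\gamma1}^2]}{N_\gamma}+\iint|\Gamma_\gamma|\dd P\dd P\Bigr).
\end{equation}
\end{property}

\begin{proof}
We have
\[
n^2\Var(Gb)\le N\E[I_1^2b(Y_1)^2]+N(N-1)\iint\Gamma(y_1,y_2)b(y_1)b(y_2)\dd P(y_1)\dd P(y_2).
\]
Since $2|b(y_1)b(y_2)|\le b(y_1)^2+b(y_2)^2$, the right side is at most the integral of $b^2$ against a fixed positive measure of mass $n^2/\nu$.
\end{proof}

\begin{remark}[relation to the conditions of Bonn\'ery \textit{et al.}]
In the notation of~\cite{BBC}, $\Gamma_\gamma$ is the sum of $c_\gamma(y_1,y_2)$ and $m'_\gamma(y_1,y_2)m'_\gamma(y_2,y_1)-m_\gamma(y_1)m_\gamma(y_2)$. Their condition A1 includes the requirements that $\E[I_{\gamma1}^2]=o(N_\gamma)$ and that the integrals of these two terms tend to zero. The integrands are printed without absolute values, and Section~\ref{sec:cluster} shows that the theorem fails on that literal reading. We read A1 with absolute values, which is what their pointwise condition A3 yields. Their condition A0 gives $m_\gamma\to m$ in $L_1(P)$ with $Pm>0$. Thus $p_\gamma\to Pm$, and $Q_\gamma$ converges in total variation to the law with $P$-density $m/Pm$. By~\eqref{eq:nu}, A0 and A1 imply C1 with $\nu_\gamma\to\infty$.
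\end{remark}

\begin{property}\label{P2}
If $I_k\in\{0,1\}$ and $\Cov(I_k,I_\ell\mid\Y)\le0$ for $k\ne\ell$, then $\E[\Var(Gb\mid\Y)]\le2n^{-1}Qb^2$.
\end{property}

\begin{proof}
For $b\ge0$, discarding the covariances gives the bound $n^{-1}Qb^2$. Apply this to the positive and negative parts of $b$, and use $\Var(Z-Z')\le2\Var Z+2\Var Z'$.
\end{proof}

\subsection{Uniform convergence of the empirical c.d.f.}

The theorems and corollaries below are proved in the Appendix. All the designs constructed for the lower bounds are exchangeable.

\subsubsection{Uniform $L_2$ convergence and its exact rate}

\begin{theorem}\label{T1}
Let $\X=\R^d$, and assume \textup{C1} with $\nu_\gamma\ge1$. Then
\[
\bigl(\E\|F_\gamma-F_{s\gamma}\|_\infty^2\bigr)^{1/2}\le\frac1{\sqrt{\nu_\gamma}}\Bigl\{\Bigl(\frac{\ln\nu_\gamma}{2\pi}+2\Bigr)^d+d+1\Bigr\}.
\]
\end{theorem}

\begin{corollary}\label{Cor1}
Assume \textup{C1} with $\nu_\gamma\to\infty$, and let $F_s$ be a c.d.f.\ on $\R^d$. Then $\|F_\gamma-F_s\|_\infty\to0$ in $L_2$ if and only if $\|F_{s\gamma}-F_s\|_\infty\to0$.
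\end{corollary}

By the preceding remark, this contains Theorem~1 of~\cite{BBC}. The rate also passes to quantiles.

\begin{corollary}\label{Cor2}
Let $d=1$ and $0<a<1/2$, and assume \textup{C1} with $\nu_\gamma\to\infty$. Let $\xi_\gamma$ and $\xi_{s\gamma}$ be the left-continuous inverses of $F_\gamma$ and $F_{s\gamma}$. If the $\xi_{s\gamma}$ have a common Lipschitz constant on $[a/2,1-a/2]$, then
\[
\sup_{a\le t\le1-a}|\xi_\gamma(t)-\xi_{s\gamma}(t)|=O_{\Pr}\bigl(\nu_\gamma^{-1/2}\ln\nu_\gamma\bigr).
\]
\end{corollary}

\begin{definition}
For given $P$, $N$, $p$ and $s\in\{1,2\}$, the worst error $R_s(N,p)$ is the supremum of $(\E\|F_\gamma-F\|_\infty^s)^{1/s}$ over all designs satisfying C2.
\end{definition}

\begin{theorem}\label{T2}
Let $s\in\{1,2\}$ and $n=Np$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for every continuous $F$ on $\R$, every $N$ and every $p\in(0,1)$ with $n\ge1$,
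\[
\Bigl|R_s(N,p)-\frac{\sqrt{1-p}}{2\pi}\,\frac{\ln n}{\sqrt n}\Bigr|\le\frac C{\sqrt n}.
\]
\item[(ii)] Let $P$ be uniform on $[0,1]^d$. There are positive constants $c_d$, $C_d$ and $n_0(d)$ such that, for $p\le1/2$ and $n\ge n_0(d)$,
\[
c_d\frac{(\ln n)^d}{\sqrt n}\le R_s(N,p)\le C_d\frac{(\ln n)^d}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

Taking $p\le1/\ln n$ in (i) shows that, for $d=1$, the bound of Theorem~\ref{T1} is attained up to $O(\nu^{-1/2})$. Part (ii) shows that the power of the logarithm is right in every dimension.

\begin{remark}[pairwise independent walks]
Take $p=1/2$ and list the signs $2I_k-1$ in increasing order of the responses. The proof of (i) shows that the largest expected maximal displacement of a walk with $N$ pairwise independent fair steps is $(2\pi)^{-1}\sqrt N\ln N+O(\sqrt N)$. This sharpens the order of magnitude found by Narayanan~\cite{Nar}.
\end{remark}

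\subsubsection{Uniform almost sure convergence}

The next result concerns the samples as they were drawn, with no change of probability space.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] Let $\X=\R^d$, and assume \textup{C1} with $\sum_\gamma\nu_\gamma^{-1}<\infty$. Then $\|F_\gamma-F_{s\gamma}\|_\infty\to0$ almost surely, whatever the dependence between successive samples.
\item[(ii)] Let $F$ be continuous on $\R$, $p_\gamma\le1/2$, $n_\gamma\to\infty$ and $\sum_\gamma n_\gamma^{-1}=\infty$. There are samples satisfying \textup{C2}, independent given $(Y_k)_{k\ge1}$, for which $\limsup_\gamma\|F_\gamma-F\|_\infty\ge1/2$ almost surely.
\end{enumerate}
\end{theorem}

Part (ii) applies with $N_\gamma=\gamma$ and $p_\gamma=1/2$, so the reconstruction of the samples in Theorem~2 of~\cite{BBC} cannot be omitted.

\subsection{Uniform convergence over classes of sets and functions}

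\subsubsection{Optimal rates for VC classes}

For a countable class $\A$ of measurable sets, put
\[
\Delta_\gamma(\A)=\sup_{A\in\A}|\widehat Q_\gamma(A)-Q_\gamma(A)|.
\]

\begin{condition}[Growth exponent $d$]
For an integer $d\ge2$ and a constant $K$, the class $\A$ has at most $Kj^d$ distinct traces on any set of $j\ge1$ points.
\end{condition}

By Sauer's lemma, C3 holds with $K=2^d$ when $\A$ has VC dimension at most $d$. It also holds for half-spaces of $\R^d$.

\begin{theorem}\label{T4}
Suppose that $0\le I_k\le1$, that \textup{C1} holds with $1\le\nu\le n$, and that $\A$ satisfies \textup{C3}. Then
\[
\|\Delta_\gamma(\A)\|_2\le C\,(\nu p^{d-1})^{-1/(d+1)},
\]
where $C$ depends only on $d$ and $K$.
\end{theorem}

When $\nu$ is of order $n$, this bound has order $(N^{d-1}/n^d)^{1/(d+1)}$. Its dependence on both $n$ and $N$ is optimal.

\begin{theorem}\label{T5}
Let $P$ be uniform on $[0,1]$, $d\ge2$, $p\le1/2$ and $n=Np\ge n_0$, where $n_0$ is an absolute constant.
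\begin{enumerate}
\item[(i)] There are a finite class $\A$ of VC dimension at most $d$, and a without-replacement design with $\E[I_k\mid\Y]=p$ satisfying \textup{C1} with $\nu=4n/5$, such that
\[
\E[\Delta_\gamma(\A)]\ge\frac1{128}\min\Bigl\{1,\Bigl(\frac{N^{d-1}}{n^d}\Bigr)^{1/(d+1)}\Bigr\}.
\]
If $p\ge N^{-1/(2d+1)}$, the design can be chosen to satisfy \textup{C2}.
\item[(ii)] There are a finite class $\A$ of VC dimension at most $d$ and a design satisfying \textup{C2} such that
\[
\E[\Delta_\gamma(\A)]\ge\frac1{64}\min\Bigl\{1,\frac{N^{1-1/d}}n\Bigr\}-\frac2{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor3}
Let $P$ be uniform on $[0,1]$, $d\ge2$, $p_\gamma\le1/2$ and $n_\gamma\to\infty$. Then $\Delta_\gamma(\A_\gamma)\to0$ in probability, for all designs satisfying \textup{C2} and all countable classes $\A_\gamma$ of VC dimension at most $d$, if and only if
\[
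n_\gamma/N_\gamma^{1-1/d}\to\infty .
\]
\end{corollary}

The classes in Theorem~\ref{T5} depend on $N$ and $p$. Section~\ref{sec:half} shows that, at a fixed sampling fraction, the rate of Theorem~\ref{T4} is also attained by the fixed class of half-spaces.

\subsubsection{General Glivenko--Cantelli classes}

If the sampling fraction stays positive and no rate is wanted, C3 can be dropped.

\begin{theorem}\label{T6}
Let $\mathcal F$ be a countable class of measurable functions with a $P$-integrable envelope, such that $\sup_{f\in\mathcal F}|P_Nf-Pf|\to0$ almost surely. Suppose that $0\le I_{\gamma k}\le1$ and $\inf_\gamma p_\gamma>0$. Then
\[
\E\Bigl[\sup_{f\in\mathcal F}|G_\gamma f-Q_\gamma f|\Bigr]\to0
\]
if and only if $G_\gamma f-Q_\gamma f\to0$ in probability for each $f\in\mathcal F$. Both hold under \textup{C1} with $\nu_\gamma\to\infty$.
\end{theorem}

\begin{remark}[Horvitz--Thompson estimators]
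In the setting of~\cite{HW,Popov}, unit $k$ has inclusion probability $\pi_k\ge\pi_0>0$. Let $I_k$ be its selection indicator multiplied by $\pi_0/\pi_k$. Then $p=\pi_0$, $Q=P$, and $G$ is the Horvitz--Thompson measure. Popov's sub-Gaussian condition implies C1 with $\nu$ of order $N$, whereas Theorem~\ref{T6} needs only $\nu\to\infty$. His root-$N$ maximal inequality does not extend in this way: by Theorem~\ref{T2}, it fails under C2.
\end{remark}

\section{Examples}

We first revisit four mechanisms from~\cite{BBC}, and then give a design that is extremal for half-spaces. We use the Efron--Stein inequality~\cite{ES} in the following form. If $S$ is a square-integrable symmetric function of $Y_1,\ldots,Y_N$ and $S'$ is a function of $Y_2,\ldots,Y_N$, then $\Var S\le N\E[(S-S')^2]$.

\subsection{Length-biased sampling}

Suppose that sampling is without replacement, that $\E[I_k\mid\Y]=m_\gamma(Y_k)$, and that the conditional covariances are non-positive. Since $m_\gamma\le1$,
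\[
\Var(\E[Gb\mid\Y])\le Nn^{-2}P(m_\gamma^2b^2)\le n^{-1}Qb^2 .
\]
With Property~\ref{P2}, this gives C1 with $\nu=n/3$. For a bounded positive response and $m_\gamma(y)=\tau_\gamma y$, the c.d.f.\ $F_{s\gamma}$ is the length-biased c.d.f.\ for every $\gamma$. The uniform error is $O(n^{-1/2}\ln n)$ as $n\to\infty$, even if $\tau_\gamma\to0$.

\subsection{Cluster sampling}\label{sec:cluster}

Let $P$ have a density on $\R$ and let $F(\tau)=1/2$. According to the toss of a fair coin, select either all units with $Y_k\le\tau$ or all the others. This is the cluster design of~\cite{BBC}, cut at the median. Here $m_\gamma=m'_\gamma=1/2$, and $c_\gamma=\Gamma_\gamma$ equals $1/4$ when its arguments are on the same side of $\tau$ and $-1/4$ otherwise. The integral of $c_\gamma$ vanishes, and the sample is empty with probability $2^{-N}$. Thus A0 and the printed form of A1 hold, with limit c.d.f.\ $F$. Yet $F_\gamma(\tau)\in\{0,1\}$, so the error is always at least $1/2$. This is why absolute values are needed in~\eqref{eq:nu}.

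\subsection{With-replacement sampling with probability proportional to size}

Let $Y_1>0$ and $\E[Y_1]<\infty$. Make $n$ independent draws with probabilities $s_k=Y_k/\sum_jY_j$. Then $\E[\Var(Gb\mid\Y)]\le n^{-1}Qb^2$ and $\E[Gb\mid\Y]=S=\sum_ks_kb(Y_k)$. Let $s'_k$ and $S'$ be the same quantities with unit $1$ deleted. We have $S-S'=s_1\{b(Y_1)-S'\}$, so
\[
(S-S')^2\le2s_1^2\Bigl\{b(Y_1)^2+\sum_{k\ge2}s'_kb(Y_k)^2\Bigr\}.
\]
Hence C1 holds with $\nu^{-1}=n^{-1}+4\E[\sum_ks_k^2]$. Since $\sum_ks_k^2\le\max_ks_k\le1$ and $\max_ks_k\to0$ almost surely, $\nu_\gamma\to\infty$ whenever $n_\gamma\to\infty$.

The $P$-density of $Q_\gamma$ is $\E[Ny/(y+Y_2+\cdots+Y_N)]$. By Fatou's lemma, its lower limit is at least the probability density $y/\E[Y_1]$. Scheff\'e's argument then gives convergence to that density in $L_1(P)$. By Corollary~\ref{Cor1}, $F_\gamma$ converges uniformly in $L_2$ to the length-biased c.d.f. One moment therefore suffices, where~\cite{BBC} assumed six.

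\subsection{Endogenous stratification}

Let $F$ be continuous on $\R$. Form strata of fixed sizes from consecutive order statistics, and draw independent simple random samples of fixed sizes from them. Let $w_i$ be the sampling fraction in the stratum containing rank $i$, and put $W=\max_iw_i+\sum_{i<N}|w_{i+1}-w_i|$. Then $n\E[Gb\mid\Y]=S=\sum_iw_ib(Y_{(i)})$. Let $Z_1<\cdots<Z_{N-1}$ be the order statistics of $Y_2,\ldots,Y_N$, and $S'=\sum_{i<N}w_ib(Z_i)$. Inserting $Y_1$ changes each rank by at most one, so
\[
|S-S'|\le|b(Y_1)|\max_iw_i+\sum_{i<N}|w_{i+1}-w_i|\,|b(Z_i)| .
\]
By the Cauchy--Schwarz inequality, $\E[(S-S')^2]\le W^2\mu b^2$ for a fixed mixture $\mu$ of the laws of $Y_1$ and the $Z_i$. With Property~\ref{P2}, C1 holds with
\[
\nu^{-1}=2n^{-1}+NW^2n^{-2}.
\]
If $W=O(\sqrt p)$, the uniform error about $F_{s\gamma}$ is $O(n^{-1/2}\ln n)$, for any number of strata.

\subsection{Selection near a random hyperplane}\label{sec:half}

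Let $P$ be uniform on the unit ball of $\R^d$, $d\ge2$, let $p\le1/2$, and let $\A$ be the class of half-spaces with rational coefficients. Fix a smooth function $\phi$ supported in $(-1,1)$, such that $\phi^{(d-1)}(0)>0$ and $\psi=\phi^{(d)}$ satisfies $|\psi|\le1$. Its Fourier transform obeys $|\hat\psi(s)|^2\le C\min(1,|s|^{2d})\le C|s|^{d-1}$. Here and below, constants depend only on $d$ and $\phi$.

Take $\Theta$ uniform on the unit sphere and $T$ uniform on $[-2,2]$, independent of each other and of $\Y$. For $0<\delta\le1$, put $w(y)=\psi((\langle\Theta,y\rangle-T)/\delta)$. Given $(\Theta,T,\Y)$, select the units independently with probabilities $p\{1+w(Y_k)\}$. Since $\int\psi=0$, we have $\E[w(y)]=0$ on the ball. Hence $\E[I_k\mid\Y]=p$ and $Q=P$. Conditioning on $(\Theta,T)$ gives
\[
\Var(Gb)\le n^{-1}Pb^2+\E[\{P(wb)\}^2].
\]
We bound the last term by the Fourier method used in geometric discrepancy (see Matou\v sek~\cite{Mat}). Let $g$ be $b$ times the density of $P$. As a function of $T\in\R$, $P(wb)$ has a Fourier transform of modulus $\delta|\hat\psi(\delta s)|\,|\hat g(s\Theta)|$. By Plancherel's theorem and polar coordinates,
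\[
\E[\{P(wb)\}^2]\le C\delta^{d+1}\,\E\int_\R|s|^{d-1}|\hat g(s\Theta)|^2\dd s=C'\delta^{d+1}Pb^2 .
\]
So C1 holds with $\nu=n/2$ when $\delta=cn^{-1/(d+1)}$ and $c$ is small enough. For $H=\{y:\langle\Theta,y\rangle\le T\}$, integration over $T$ gives
\[
\E[G(H)-P(H)]=\E[P(w\one_H)]=\frac\delta4\int_{-1}^0\psi(s)\dd s=\frac\delta4\,\phi^{(d-1)}(0).
\]
Almost surely no response lies on the boundary of $H$, so rational approximation gives $\Delta_\gamma(\A)\ge\widehat Q(H)-P(H)$. Replacing $G$ by $\widehat Q$ costs at most $\nu^{-1/2}$, by~\eqref{eq:norm} below. Thus, for fixed $p$ and large $n$, $\E[\Delta_\gamma(\A)]$ has exact order $n^{-1/(d+1)}$, the upper bound being Theorem~\ref{T4}.

\section{Conclusion}

Second-order information about a design controls the empirical c.d.f.\ to within a logarithm of the i.i.d.\ rate, and we have found the constant in front of that logarithm. Over a VC class the same information gives a slower polynomial rate, and it guarantees consistency only if the sample is large relative to a power of the population size.

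Two questions are left open. One is the leading constant for the c.d.f.\ in dimension $d\ge2$. The other is whether the rate in Theorem~\ref{T5}(i), which is optimal under C1 for all $p\le1/2$, is also attained under C2 when $N^{-1/d}\ll p\ll N^{-1/(2d+1)}$.

\appendix

\section{Proofs of Theorems \ref{T1}--\ref{T6}}

We work with $G$ and pass to $\widehat Q$ at the end. Since $G=G(\X)\widehat Q$, also for an empty sample, C1 gives
\begin{equation}\label{eq:norm}
\sup_A|\widehat Q(A)-G(A)|\le|G(\X)-1|,\qquad\|G(\X)-1\|_2\le\nu^{-1/2}.
\end{equation}
In the constructions, the auxiliary randomness is independent of the responses, and ties between responses are broken at random.

\subsection{Proof of Theorem \ref{T1}: Upper bound for the c.d.f.}

The following lemma combines a quantile grid with the square-root factorization of the summation matrix. That factorization goes back to Bennett~\cite{Ben}; see also Fichtenberger \textit{et al.}~\cite{FHU}.

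\begin{lemma}\label{L1}
Let $G$ be a random finite measure on $\R^d$ whose mean $Q$ is a probability measure, and which satisfies the inequality in \textup{C1}. For each integer $J\ge1$, there is a random variable $Z_J\ge0$ such that
\[
\sup_{\alpha\in\R^d}|(G-Q)((-\infty,\alpha])|\le Z_J+\frac dJ,\qquad
\|Z_J\|_2\le\frac1{\sqrt\nu}\Bigl(1+\frac{1+\ln(2J-1)}\pi\Bigr)^d .
\]
\end{lemma}

\begin{proof}
Fix a coordinate $i$. Let $t_j$ be the lower $j/J$ quantile of the $i$th marginal of $Q$ for $1\le j<J$, and set $t_0=-\infty$, $t_J=\infty$. Arrange $\emptyset$, $\R$ and the half-lines $(-\infty,t_j)$, $(-\infty,t_j]$, $1\le j<J$, in a chain
\[
\emptyset=A_{i,0}\subset A_{i,1}\subset\cdots\subset A_{i,L}=\R,\qquad L=2J-1,
\]
with repetitions allowed. If $t_j\le\alpha_i<t_{j+1}$, then $(-\infty,\alpha_i]$ lies between $(-\infty,t_j]$ and $(-\infty,t_{j+1})$, whose marginal masses differ by at most $1/J$. Hence $(-\infty,\alpha]$ lies between two products of members of the chains, whose $Q$-masses differ by at most $d/J$. As $G$ and $Q$ are positive measures, the first inequality holds with
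\[
Z_J=\max_{l\in\{1,\ldots,L\}^d}|S_l|,\qquad S_l=(G-Q)(A_{1,l_1}\times\cdots\times A_{d,l_d}).
\]

The cells $D_l=\prod_i(A_{i,l_i}\setminus A_{i,l_i-1})$ partition $\R^d$, and $S_l=\sum_{k\le l}(G-Q)(D_k)$, where the order is coordinatewise. Let $\beta_j=4^{-j}\binom{2j}j$, the coefficients of $(1-z)^{-1/2}$. Then $\sum_{i=0}^j\beta_i\beta_{j-i}=1$, and $\beta_j^2\le1/(\pi j)$ for $j\ge1$. Thus
\[
\Lambda:=\sum_{j=0}^{L-1}\beta_j^2\le1+\frac{1+\ln L}\pi .
\]
For a multi-index $k$, write $\beta_k=\prod_i\beta_{k_i}$, and put $\eta_l=\sum_{k\le l}\beta_{l-k}(G-Q)(D_k)$. The convolution identity gives $S_l=\sum_{k\le l}\beta_{l-k}\eta_k$. By the Cauchy--Schwarz inequality, $Z_J^2\le\Lambda^d\sum_l\eta_l^2$. Applying C1 to each function $\sum_{k\le l}\beta_{l-k}\one_{D_k}$, we get
\[
\sum_l\E[\eta_l^2]\le\frac1\nu\sum_k\mu(D_k)\sum_{l\ge k}\beta_{l-k}^2\le\frac{\Lambda^d}\nu .
\]
Therefore $\E[Z_J^2]\le\Lambda^{2d}/\nu$.
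\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $J=\lceil\sqrt\nu\,\rceil$. Then $d/J\le d/\sqrt\nu$ and $2J-1\le3\sqrt\nu$. Since $1+(1+\ln3)/\pi<2$, Lemma~\ref{L1} and~\eqref{eq:norm} give the result.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: Exact rate under pairwise independence}

Following Narayanan~\cite{Nar}, we divide the population into blocks and bias them by a randomly rotated profile of harmonic shape. We choose the profile so that its translates are exactly orthonormal. No correlations between blocks then have to be removed, and this preserves the constant.

\begin{lemma}\label{L2}
Let $J\ge5$ be odd and $M=J^d$. Suppose that the population contains disjoint blocks of $B$ units each, indexed by $j\in\{0,\ldots,J-1\}^d$, and that $V=Bp(1-p)\ge M$. Let $u$ be a uniform index and $\varepsilon$ an independent fair sign. There are pairwise independent Bernoulli$(p)$ variables $I_k$, those outside the blocks being independent of $(u,\varepsilon)$, whose block totals $T_j$ satisfy
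\[
\E\Bigl[\varepsilon\sum_{j<u}T_j\Bigr]\ge\sqrt{M(V-1/4)}\,\Bigl(\frac1\pi\ln\frac J\pi\Bigr)^d .
\]
Here $j<u$ means $j_i<u_i$ for all $i$.
\end{lemma}

\begin{proof}
On the integers modulo $J$, define
\[
h_1(x)=\frac1J\Bigl\{1+2\sum_{r=1}^{(J-1)/2}\sin\frac{2\pi rx}J\Bigr\},
\]
and let $h(x)=\prod_{i\le d}h_1(x_i)$. The discrete Fourier transform of $h_1$ has modulus one at every frequency. Hence
\begin{equation}\label{eq:orth}
\sum_xh(x-j)h(x-j')=\one_{\{j=j'\}},
\end{equation}
and in particular $|h|\le1$.

For $0\le a\le\sqrt{MV}$, put $z_j=Bp+\varepsilon a\,h(u-j)$. Since $\sqrt{MV}\le V\le B\min(p,1-p)$, we have $z_j\in[0,B]$. Given $(u,\varepsilon)$, let the $T_j\in\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$ be independent with means $z_j$. By~\eqref{eq:orth},
\[
\E[T_j]=Bp,\qquad\Cov(T_j,T_{j'})=0\quad(j\ne j'),\qquad\Var T_j=a^2/M+\rho(a),
\]
where $\rho(a)=\E[(z_j-\lfloor z_j\rfloor)(\lceil z_j\rceil-z_j)]$. The function $\rho$ is continuous, takes values in $[0,1/4]$, and does not depend on $j$. By the intermediate value theorem, we can fix $a$ with $M(V-1/4)\le a^2\le MV$ and $\Var T_j=V$.

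Draw independent simple random samples of sizes $T_j$ from the blocks, and select each remaining unit independently with probability $p$. Every unit has inclusion probability $p$. Two units in different blocks have joint inclusion probability $\E[T_jT_{j'}]/B^2=p^2$. For two units in the same block, it is
\[
\frac{\E[T_j(T_j-1)]}{B(B-1)}=\frac{V+B^2p^2-Bp}{B(B-1)}=p^2 .
\]
So the indicators are pairwise independent.

Finally, $\E[\varepsilon T_j\mid u]=a\,h(u-j)$, so $\E[\varepsilon\sum_{j<u}T_j]=a\kappa^d$ with
\[
\kappa=\frac1J\sum_{x=1}^{J-1}(J-x)h_1(x)=\frac{J-1}{2J}+\frac1J\sum_{r=1}^{(J-1)/2}\cot\frac{\pi r}J .
\]
Here we used $\sum_{x=1}^{J-1}(J-x)\sin(2\pi rx/J)=(J/2)\cot(\pi r/J)$. The cotangent is decreasing and non-negative on $(0,\pi/2]$, so
\[
\kappa\ge\int_{1/J}^{1/2}\cot(\pi t)\dd t=-\frac1\pi\ln\sin\frac\pi J\ge\frac1\pi\ln\frac J\pi>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
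It suffices to bound $R_2$ from above and $R_1$ from below.

(i) Under C2, given $\Y$, the measure $G$ has mean $P_N$, and $\Var(Gb\mid\Y)=(1-p)n^{-1}P_Nb^2$. The proof of Theorem~\ref{T1} therefore applies conditionally, with $\nu=n/(1-p)$. The inequality $\Pr(\sup_\alpha|(P_N-P)((-\infty,\alpha])|>t)\le2e^{-2Nt^2}$ (Massart~\cite{Mas}) shows that replacing $P_N$ by $P$ costs at most $N^{-1/2}$ in $L_2$. Hence
\[
\sqrt n\,R_2\le\sqrt{1-p}\,\Bigl(\frac{\ln n-\ln(1-p)}{2\pi}+4\Bigr)+1 .
\]
As $\sqrt{1-p}\,\ln(1-p)$ is bounded, this is the upper bound.

For the lower bound, put $W=n(1-p)$. If $W<100$, then $\sqrt{1-p}\,\ln n\le10n^{-1/2}\ln n$ is bounded and there is nothing to prove. Otherwise let $J$ be the largest odd integer not exceeding $\sqrt W/2$, so that $J\ge\max(5,\sqrt W/4)$. Let $B=\lfloor N/J\rfloor$. Then $V\ge W/(2J)\ge J$, and
\[
J(V-1/4)\ge(N-J)p(1-p)-J/4\ge W-J/2\ge(\sqrt W-1)^2 .
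\]
Let block $j$ consist of the units with ranks $jB+1,\ldots,(j+1)B$, and apply Lemma~\ref{L2} given $\Y$. The design satisfies C2. Let $A=(-\infty,Y_{(uB)}]$, with $A=\emptyset$ if $u=0$. Then $nG(A)=\sum_{j<u}T_j$ almost surely. Also $\E[\varepsilon P(A)]=0$, because $A$ depends only on $(\Y,u)$. By~\eqref{eq:norm},
\[
\E\|F_\gamma-F\|_\infty\ge\E[\varepsilon(G-P)(A)]-\frac1{\sqrt n}\ge\frac{\sqrt W-1}{\pi n}\ln\frac{\sqrt W}{4\pi}-\frac1{\sqrt n}.
\]
Multiplied by $\sqrt n$, the right side is $(2\pi)^{-1}\sqrt{1-p}\,\ln n+O(1)$, uniformly in $N$ and $p$.

(ii) The upper bound is Theorem~\ref{T1} with $\nu=n$. For the lower bound, let $J$ be the largest odd integer with $M=J^d\le\sqrt n/4$, and let $B=\lfloor N/(2M)\rfloor$. For large $n$, we have $J\ge5$ and $V\ge n/(8M)\ge M$. Hence $M(V-1/4)\ge3MV/4\ge3n/32$.

Divide $[0,1]^d$ into $M$ cubes of side $1/J$. By Chebyshev's inequality and a union bound, some cube contains fewer than $B$ responses with probability at most $4M^2/N\le1/4$. In that case use Bernoulli sampling, independently of $(u,\varepsilon)$. Otherwise let block $j$ consist of the $B$ units in cube $j$ with the smallest first coordinates, and apply Lemma~\ref{L2}. The design satisfies C2. Take $A=\prod_i(-\infty,u_i/J]$. Neither $P(A)$ nor the units outside the blocks contribute to $\E[\varepsilon(G-P)(A)]$, so
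\[
\E\|F_\gamma-F\|_\infty\ge\frac3{4n}\sqrt{\frac{3n}{32}}\Bigl(\frac1\pi\ln\frac J\pi\Bigr)^d-\frac1{\sqrt n}.
\]
Since $\ln J\sim(\ln n)/(2d)$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}: Almost sure convergence}

It is well known that $B$ pairwise independent events can all occur with probability of order $1/B$. We need this in the following form, here and for Theorem~\ref{T5}.

\begin{lemma}\label{L3}
Let $B\ge2$ be an integer, $Bp(1-p)\ge1/2$ and $0<\theta\le p/\{4B(1-p)\}$. There is an exchangeable law $\mathcal L$ on $\{0,1\}^B$ such that the coordinates are pairwise independent Bernoulli$(p)$ variables under $\theta\delta_{(1,\ldots,1)}+(1-\theta)\mathcal L$.
\end{lemma}

\begin{proof}
Put $V=Bp(1-p)$. Then $\theta\le p^2/(4V)\le p/2$, so $p'=(p-\theta)/(1-\theta)\in[0,1]$. Any $\mathcal L$ with marginal means $p'$ gives the mixture marginal means $p$.

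First let $\mathcal L$ be the law of a simple random sample whose size lies in $\{\lfloor Bp'\rfloor,\lceil Bp'\rceil\}$ and has mean $Bp'$. Under the mixture, the total has variance at most
\[
B^2(1-p)^2\frac\theta{1-\theta}+\frac14\le\frac V2+\frac14\le V .
\]
The common covariance of two coordinates is therefore non-positive. If instead $\mathcal L$ has independent coordinates, that covariance is $\theta(1-\theta)(1-p')^2\ge0$. A convex combination of the two choices makes it zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Fix $J$. By Lemma~\ref{L1} and~\eqref{eq:norm}, $\|F_\gamma-F_{s\gamma}\|_\infty\le d/J+X_\gamma$, where $\E[X_\gamma^2]\le C/\nu_\gamma$ and $C$ depends only on $J$ and $d$. Thus $\sum_\gamma X_\gamma^2<\infty$ almost surely, and the upper limit of the error is at most $d/J$. Let $J\to\infty$.

(ii) Let $B=\lfloor N_\gamma/2\rfloor$ and $\theta=1/(4n_\gamma)$. For large $\gamma$, we have $Bp(1-p)\ge1/2$ and $\theta\le(1-p)/(4Bp)$. Apply Lemma~\ref{L3}, with $1-p$ in place of $p$, to generate the variables $1-I_{\gamma k}$ for the $B$ units with the smallest responses. Use Bernoulli sampling for the other units, and for the finitely many remaining $\gamma$. Do this independently over $\gamma$. The samples satisfy C2.

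Given the responses, none of the $B$ smallest is selected with probability at least $1/(4n_\gamma)$. By the second Borel--Cantelli lemma, this almost surely happens infinitely often. When it does, $F_\gamma(Y_{(B)})=0$, whereas $F(Y_{(B)})\to1/2$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{T4}: Upper bound for VC classes}

We use Haussler's packing lemma~\cite{Hau}, in the form given by Matou\v sek~\cite{Mat}, Lemma~5.14. Under C3, there is a constant $K'=K'(d,K)$ with the following property. For any probability measure $\lambda$ and $0<t\le1$, a subfamily of $\A$ whose distinct members satisfy $\lambda(A\triangle A')>t$ has at most $K't^{-d}$ members. The lemma is stated there for the uniform measure on a finite set. The general case follows by approximating $\lambda$, on any finite subfamily, by an empirical measure, with repeated points treated as distinct.

The proof chains with second moments, as in Pisier~\cite{Pis}, down to a scale $\delta$. Below that scale it uses only that the sample is part of the population.

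\begin{proof}[Proof of Theorem \ref{T4}]
Constants $C$ depend only on $d$ and $K$. Put
\[
\delta=(p^2/\nu)^{1/(d+1)}\le1,\qquad r=(\nu p^{d-1})^{-1/(d+1)},
\]
so that
\[
r=\delta/p=\nu^{-1/2}\delta^{(1-d)/2}\ge\nu^{-1/2}.
\]
Let $\lambda=(\mu+P)/2$, and choose the integer $L\ge0$ with $\delta/2<2^{-L}\le\delta$. For $0\le l\le L$, let $\A_l$ be a maximal subfamily of $\A$ with pairwise distances $\lambda(A\triangle A')>2^{-l}$. Then $|\A_0|=1$ and $|\A_l|\le K'2^{ld}$.

Assign to each $A\in\A_l$, $l\ge1$, a parent $A'\in\A_{l-1}$ within distance $2^{1-l}$. By C1, the increment $(G-Q)(\one_A-\one_{A'})$ has second moment at most $2^{2-l}/\nu$. At each level, bound the largest squared increment by the sum of the squares. Since $d\ge2$, this gives
\begin{equation}\label{eq:chain}
\Bigl\|\max_{A\in\A_L}|(G-Q)(A)|\Bigr\|_2\le\frac1{\sqrt\nu}\Bigl\{1+\sum_{l=1}^L\bigl(K'2^{ld}2^{2-l}\bigr)^{1/2}\Bigr\}\le Cr .
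\end{equation}

Let $\mathcal D$ be the class of sets $D=A\triangle A'$ with $A,A'\in\A$ and $P(D)\le2\delta$, and put $Z=\sup_{D\in\mathcal D}P_N(D)$. Each member of $\A$ differs from a member of $\A_L$ by a set in $\mathcal D$. Since $I_k\le1$, we have $G\le P_N/p$ and $Q\le P/p$. Hence
\begin{equation}\label{eq:rem}
\sup_{A\in\A}|(G-Q)(A)|\le\max_{A\in\A_L}|(G-Q)(A)|+\frac{Z+2\delta}p .
\end{equation}

We bound $Z$ by the double-sample argument of Vapnik and Chervonenkis~\cite{VC}. Let $P'_N$ be the empirical measure of an independent copy $(Y'_k)$ of the population, and let $t\ge16\delta$. For fixed $D\in\mathcal D$, Markov's inequality gives $\Pr(P'_N(D)\le t/4)\ge1/2$. Therefore
\[
\Pr(Z>t)\le2\Pr\bigl(P_N(D)>t\text{ and }P'_N(D)\le t/4\text{ for some }D\in\mathcal D\bigr).
\]
For such a set $D$, the count $s=N(P_N+P'_N)(D)$ exceeds $Nt$, and $N(P_N-P'_N)(D)\ge3s/5$. Now exchange each pair $(Y_k,Y'_k)$ independently with probability $1/2$, which preserves the joint law. Given the $2N$ points and a trace of $\mathcal D$ on them, $s$ is fixed and $N(P_N-P'_N)(D)$ is a sum of at most $s$ independent fair signs. By Hoeffding's inequality, it reaches $3s/5$ with probability at most $e^{-9s/50}\le e^{-Nt/6}$. There are at most $K^2(2N)^{2d}$ traces, so
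\[
\Pr(Z>t)\le2K^2(2N)^{2d}e^{-Nt/6},\qquad t\ge16\delta .
\]
Integration gives $\|Z\|_2\le C\{\delta+N^{-1}\ln(2N)\}$. Since $1\le\nu\le n$, we have $\delta^{d+1}\ge p^2/n\ge N^{-2}$, and so $\delta\ge N^{-2/3}$. Thus $\|Z\|_2\le C\delta$. Combining this with \eqref{eq:norm}, \eqref{eq:chain} and~\eqref{eq:rem} gives $\|\Delta_\gamma(\A)\|_2\le Cr$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}: Lower bound for VC classes}

The design oversamples a random hyperplane over a finite field. Random affine functions are a classical source of pairwise independence (Joffe~\cite{Jof}), and Chen~\cite{Chen} uses the related design in which the sample is a random line of a projective plane. To reach all sampling fractions, we place several units at each point of the space and add a background sample.

\begin{lemma}\label{L4}
Let $P$ be uniform on $[0,1]$ and $p\le1/2$. Let $q$ be a prime and $B\ge1$ an integer, with
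\[
4B\le pq,\qquad2N\le Bq^d .
\]
There are a finite class $\A$ of VC dimension at most $d$, and a without-replacement design with $\E[I_k\mid\Y]=p$ satisfying \textup{C1} with $\nu=4n/5$, such that
\[
\E[\Delta_\gamma(\A)]\ge\frac1{4pq}-\frac2{\sqrt n}.
\]
If $B=1$ or $Bp\ge1$, the design can be chosen to satisfy \textup{C2}.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $q^d$ cells of equal length, labelled by the points of $\mathbb F_q^d$. Identify a set of labels with the union of its cells, and let $\A$ be the class of affine hyperplanes. If $d+1$ points were shattered, their labels would be distinct and lie in one hyperplane. One label would then be in the affine hull of the others, and no hyperplane could contain the others without it. So the VC dimension is at most $d$.

In each cell, mark the $B$ units with the smallest responses, or all of them if there are fewer. A unit is unmarked only if at least $B$ other units share its cell. By Markov's inequality, this has probability at most $N/(Bq^d)\le1/2$.

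Let $(\alpha,\beta)$ be uniform on $\mathbb F_q^d\times\mathbb F_q$, and put $H=\{x:\langle\alpha,x\rangle=\beta\}$. For $x\ne x'$, the linear map $(\alpha,\beta)\mapsto(\langle\alpha,x\rangle-\beta,\langle\alpha,x'\rangle-\beta)$ is onto $\mathbb F_q^2$. Thus the events $\{x\in H\}$ are pairwise independent, with probability $1/q$. Given $(\Y,H)$, select the units independently, with probability
\[
\begin{cases}
1,&\text{for a marked unit in }H,\\
p'=(p-1/q)/(1-1/q),&\text{for a marked unit outside }H,\\
p,&\text{for an unmarked unit.}
\end{cases}
\]
Then $\E[I_k\mid\Y]=p$, so $Q=P$. Given $\Y$, two indicators are independent unless both units are marked and in the same cell. In that case their covariance is $(1-p')^2q^{-1}(1-q^{-1})\le1/q$. The conditional covariance matrix therefore has non-negative entries and row sums at most $p(1-p)+B/q\le p(5/4-p)$. This also bounds its largest eigenvalue, so
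\[
\Var(Gb)=\E[\Var(Gb\mid\Y)]+\Var(P_Nb)\le\Bigl(\frac{5/4-p}n+\frac1N\Bigr)Pb^2=\frac5{4n}Pb^2 .
\]

If $B=1$, this design satisfies C2. If $Bp\ge1$, then Lemma~\ref{L3} applies with $\theta=1/q$. In each cell outside $H$, we then give the marked units the first coordinates of an independent vector with law $\mathcal L$, instead of selecting them independently. The modified design satisfies C2, and hence C1 with $\nu=4n/5$.

In either version, $\E[I_k\one_H(Y_k)\mid\Y]$ equals $1/q$ for a marked unit and $p/q$ for an unmarked one. Since $\E[P(H)]=1/q$,
\[
\E[G(H)-P(H)]=\frac{1-p}{nq}\sum_k\Pr(k\text{ is marked})\ge\frac1{4pq}.
\]
Finally, $\Delta_\gamma(\A)\ge\widehat Q(H)-P(H)$. Indeed, $H\in\A$ if $\alpha\ne0$; if $\alpha=0$, then $H$ is empty or the whole space, and the right side is non-positive. The conclusion follows from~\eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
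(i) Let $r=\min\{1,(Np^d)^{-1/(d+1)}\}$, which is the minimum in the statement. Take $B=\lceil1/r\rceil\le2/r$. By Bertrand's postulate, there is a prime $q$ with $8/r\le pq\le16/r$. Then $4B\le pq$ and $Bq^d\ge8^dp^{-d}r^{-(d+1)}\ge2N$. Lemma~\ref{L4} gives $\E[\Delta_\gamma(\A)]\ge r/64-2n^{-1/2}$. Since $r\ge n^{-1/3}$, this is at least $r/128$ once $n$ exceeds an absolute constant. If $p\ge N^{-1/(2d+1)}$, then $r\le p$, so $Bp\ge1$ and C2 can be arranged.

(ii) Let $r=\min\{1,N^{1-1/d}/n\}$ and $B=1$, and again choose a prime $q$ with $8/r\le pq\le16/r$. Then $pq\ge8$ and $q\ge8N^{1/d}$, so Lemma~\ref{L4} applies and gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{T6}: General Glivenko--Cantelli classes}

\begin{proof}
Necessity is clear. Let $\Phi$ be the envelope and $p_0=\inf_\gamma p_\gamma$. By van der Vaart and Wellner~\cite{VW}, Theorem~3, a continuous function of finitely many $P$-Glivenko--Cantelli classes is again such a class, provided it has an integrable envelope. Hence
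\[
\eta_N=\sup_{f,g\in\mathcal F}\bigl|(P_N-P)|f-g|\bigr|\to0\quad\text{almost surely.}
\]
The convergence also holds in $L_1$, because $\eta_N\le2P_N\Phi+2P\Phi$ and the averages $P_N\Phi$ are uniformly integrable.

Fix $t>0$, and choose $N$ and a realization with $\eta_N\le t/2$ and $P_N\Phi<\infty$. The class $\mathcal F$ is bounded in the finite-dimensional space $L_1(P_N)$, so it has a finite $t/2$-net $\mathcal F_0\subset\mathcal F$ there. This fixed set is a $t$-net in $L_1(P)$. Since $G_\gamma\le P_{N_\gamma}/p_0$ and $Q_\gamma\le P/p_0$,
\[
\sup_{f\in\mathcal F}|(G_\gamma-Q_\gamma)f|\le\max_{f\in\mathcal F_0}|(G_\gamma-Q_\gamma)f|+\frac{2t+\eta_{N_\gamma}}{p_0}.
\]
The maximum tends to zero in probability by hypothesis. It is bounded by $(P_{N_\gamma}\Phi+P\Phi)/p_0$, so it tends to zero in $L_1$. Letting $\gamma\to\infty$ and then $t\to0$ proves sufficiency.

Under C1, truncation at any level $a>0$ gives
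\[
\E|(G_\gamma-Q_\gamma)f|\le a\nu_\gamma^{-1/2}+2p_0^{-1}P(\Phi\one_{\{\Phi>a\}}).
\]
The pointwise convergence follows when $\nu_\gamma\to\infty$.
\end{proof}

\section{Proofs of Corollaries \ref{Cor1}--\ref{Cor3}}

\subsection{Proof of Corollary \ref{Cor1}}

\begin{proof}
The quantities $\|F_\gamma-F_s\|_\infty$ and $\|F_{s\gamma}-F_s\|_\infty$ differ by at most $\|F_\gamma-F_{s\gamma}\|_\infty$. This tends to zero in $L_2$ by Theorem~\ref{T1}.
\end{proof}

\subsection{Proof of Corollary \ref{Cor2}}

\begin{proof}
Let $D=\|F_\gamma-F_{s\gamma}\|_\infty$. As in the proof of Corollary~1 of~\cite{BBC}, on the event $\{D\le a/2\}$ the definition of the inverses gives
\[
\xi_{s\gamma}(t-D)\le\xi_\gamma(t)\le\xi_{s\gamma}(t+D),\qquad a\le t\le1-a .
\]
On this event, the supremum in the statement is at most $D$ times the Lipschitz constant. By Theorem~\ref{T1}, $D=O_{\Pr}(\nu_\gamma^{-1/2}\ln\nu_\gamma)$, and the event has probability tending to one.
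\end{proof}

\subsection{Proof of Corollary \ref{Cor3}}

\begin{proof}
Under C2 we may take $\nu=n$, and then $\nu p^{d-1}=(n/N^{1-1/d})^d$. Sufficiency follows from Theorem~\ref{T4}. If $n_\gamma/N_\gamma^{1-1/d}$ is bounded along a subsequence, Theorem~\ref{T5}(ii) gives designs and classes for which $\E[\Delta_\gamma(\A_\gamma)]$ has a positive lower limit along that subsequence. Since $\Delta_\gamma(\A_\gamma)\le1$, it does not tend to zero in probability.
\end{proof}

\end{document}
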